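\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Convergence of atom-centred Gaussian bases]{Exponential convergence of atom-centred Gaussian bases for Hartree--Fock and multiconfiguration equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rate of convergence of the standard discretization of quantum chemistry, by Gaussian-type orbitals centred at the nuclei. We give an explicit even-tempered basis, the same for all nuclei, with angular momenta at most $L$ and $O(L^3)$ functions per nucleus. For every neutral or positively charged molecule, we prove that the Hartree--Fock and rank-$M$ multiconfiguration energies computed in this basis have error
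\[
O(e^{-cL})=O\big(\exp(-c'\cN^{1/3})\big),
\]
where $\cN$ is the number of basis functions. The Hartree--Fock orbitals converge at a rate of the same form, with no non-degeneracy assumption. For $\mathrm{H}_2^+$, no atom-centred basis converges faster than exponentially in $L$. The proof rewrites the equations as a local elliptic system, which is lifted by the Kustaanheimo--Stiefel transformation at the nuclei, as in \cite{MC}, and deformed along spirals at infinity.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $N$ electrons move in the field of $K$ nuclei with charges $Z_k>0$ at distinct points $R_k\in\R^3$, and put $Z=\sum_kZ_k$. The Hamiltonian is
\begin{align}
H&=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\sum_{i<j}\frac1{|x_i-x_j|},\\
V(x)&=-\sum_{k=1}^K\frac{Z_k}{|x-R_k|},
\end{align}
acting in $\bigwedge^NL^2(\R^3;\C^2)$. We write $\fq$ for its quadratic form, whatever the number of electrons. By Hardy's inequality, $\fq$ is continuous in the $H^1$-norm.

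For a subspace $\mathcal X\subset H^1(\R^3)$ and $M\ge N$, let
\begin{equation}\label{eq:EM}
E_M(\mathcal X)=\inf\Big\{\fq(\Psi)\ \Big|\ \|\Psi\|=1,\ \Psi\in{\textstyle\bigwedge^N}\cV,\ \cV\subset\mathcal X\otimes\C^2,\ \dim\cV\le M\Big\},
\end{equation}
and $E_M=E_M(H^1(\R^3))$. Then $E_N$ is the \emph{Hartree--Fock energy} and $E_M$ is the \emph{multiconfiguration energy} of rank $M$. If $Z>N-1$, the infimum $E_M$ is attained. This is due to Lieb and Simon \cite{LS} for $M=N$ and to Friesecke \cite{Friesecke} in general; see also \cite{Lions,Lewin}.

The spin components of suitably chosen orbitals of a minimizer solve a system of the form
\begin{equation}\label{eq:sys}
(-\Delta+V+\kappa_i^2)u_i+\sum_{j,a,b=1}^dB_{ijab}\Big((u_a\overline{u_b})*\frac1{|\cdot|}\Big)u_j=0,\quad 1\le i\le d,
\end{equation}
with constants $\kappa_i>0$ and $B_{ijab}\in\C$ (see Appendix~\ref{sec:app}). So do all solutions of the Hartree--Fock equations with negative orbital energies, whether or not they are minimizers.

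Since the work of Boys \cite{Boys}, most molecular calculations have replaced $E_M$ by $E_M(\mathcal X)$, with $\mathcal X$ spanned by \emph{Gaussian-type orbitals}
\begin{equation}\label{eq:GTO}
|x-R_k|^\ell\,Y_{\ell m}\Big(\frac{x-R_k}{|x-R_k|}\Big)\,e^{-\lambda|x-R_k|^2},\qquad\lambda>0.
\end{equation}
Here the $Y_{\ell m}$ are the orthonormal spherical harmonics. The basis is called \emph{even-tempered} if the exponents $\lambda$ form a geometric progression \cite{FR}. The functions \eqref{eq:GTO} have neither the cusps of the true orbitals nor their decay. Nevertheless, Hartree--Fock energies are observed to converge exponentially in the largest angular momentum of the basis, and this law is routinely used for extrapolation \cite{Halkier,Jensen}.

Much less has been proved. Completeness of Gaussian bases was studied by Klahn and Bingel \cite{KB}. Kutzelnigg \cite{Kutzelnigg} and Braess \cite{Braess} showed that $\cN$ Gaussians approximate the hydrogen ground state with an error exponentially small in $\sqrt{\cN}$. Bachmayr, Chen and Schneider \cite{BCS} and Shaw \cite{Shaw} extended this to other hydrogen-like orbitals; the first of these papers also treats Hermite-type bases. These root-exponential estimates concern functions with one centre and a fixed angular momentum. Scholz and Yserentant \cite{SY} reached arbitrary algebraic orders, up to a small residual error, for Schr\"odinger eigenfunctions, using Gaussians with free centres and shapes. The lack of a convergence rate for atom-centred bases in molecules is pointed out in \cite{CDKV,DDL}.

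For other discretizations one can use the weighted analyticity of the orbitals, proved by Maday and Marcati \cite{MM}. In three dimensions, this kind of regularity gives the rate $\exp(-c\cN^{1/4})$ for $hp$ finite elements \cite{FS}.

A finer description of the orbitals was found by Fournais, M.~and T.~Hoffmann-Ostenhof and S{\o}rensen \cite{MC}. They treated the Coulomb potentials in \eqref{eq:sys} as additional unknowns and lifted the resulting local system to $\R^4$ by the Kustaanheimo--Stiefel transformation. It follows that near $R_k$ each orbital has the form $u^{(1)}+|x-R_k|u^{(2)}$, with $u^{(1)},u^{(2)}$ real analytic. We use their method to solve the convergence problem.

For an integer $L\ge1$, let $\cG_L(R_k)$ be the span of the functions \eqref{eq:GTO} with
\begin{equation}\label{eq:basis}
0\le\ell\le L,\quad |m|\le\ell,\quad \lambda=Le^{j/L},\quad j\in\mathbb Z,\quad |j|\le\frac{L^2}{\ell+1},
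\end{equation}
and let $\cG_L=\cG_L(R_1)+\dots+\cG_L(R_K)$. Then
\begin{equation}
\cN:=\dim\cG_L\le K\sum_{\ell=0}^L(2\ell+1)\Big(\frac{2L^2}{\ell+1}+1\Big)\le12KL^3.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $u_1,\dots,u_d\in H^1(\R^3)$ solve \eqref{eq:sys}, with all $\kappa_i>0$. Then there are $C,c>0$ such that
\begin{equation}
\dist_{H^1}(u_i,\cG_L)\le Ce^{-cL}\qquad\text{for all }L\ge1,\ 1\le i\le d.
\end{equation}
\end{thm}

\begin{remark}\
\begin{enumerate}
\item[(i)] The basis \eqref{eq:basis} contains no parameter adapted to the molecule. The constants $C$ and $c$ do depend on the solution.
\item[(ii)] In terms of $\cN$ the rate is $\exp(-c'\cN^{1/3})$. This is the rate of polynomial approximation for analytic functions of three variables, so the cusps cost nothing in the exponent.
\item[(iii)] The exponent $1/3$ comes from the factor $1/(\ell+1)$ in \eqref{eq:basis}. That factor is possible because the component of angular momentum $\ell$ of an orbital vanishes like $|x-R_k|^\ell$ at the nucleus, with geometric control in $\ell$. We obtain this from the Kustaanheimo--Stiefel lift, and we prove a corresponding estimate at infinity.
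\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} gives a priori estimates for the quantities that are actually computed.

\begin{cor}\label{cor:energy}
Let $Z>N-1$ and $M\ge N$. There are $C,c,c'>0$ such that the following holds for all sufficiently large $L$.
\begin{enumerate}
\item[(a)] $0\le E_M(\cG_L)-E_M\le Ce^{-cL}\le C\exp(-c'\cN^{1/3})$.
\item[(b)] If $\varphi_1^L,\dots,\varphi_N^L$ are orthonormal orbitals of any minimizer for $E_N(\cG_L)$, then there is a minimizer for $E_N$ with orthonormal orbitals $\varphi_1,\dots,\varphi_N$ such that $\max_i\|\varphi_i^L-\varphi_i\|_{H^1}\le Ce^{-cL}$.
\end{enumerate}
\end{cor}

The exponential dependence on $L$ cannot be improved in general, whatever radial functions are used. Let $\mathcal A_L\supset\cG_L$ consist of all sums $f_1+\dots+f_K$, where $f_k\in H^1(\R^3)$ contains only angular momenta $\ell\le L$ about $R_k$.

\begin{thm}\label{thm:lower}
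Let $N=1$, $K=2$ and $Z_1=Z_2$. Then
\begin{equation}
0<\limsup_{L\to\infty}\big(E_1(\mathcal A_L)-E_1\big)^{1/L}<1.
\end{equation}
\end{thm}

\begin{remark}
We do not prove that the exponent $1/3$ is optimal for an individual molecule. The rank $M$ is fixed throughout, so the convergence of $E_M$ to the Schr\"odinger energy is not addressed. Kohn--Sham models, whose nonlinearity is not analytic at zero density, are not covered.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

The Kustaanheimo--Stiefel map $\cK:\R^4\to\R^3$ is
\[
\cK(y)=\big(y_1^2-y_2^2-y_3^2+y_4^2,\ 2(y_1y_2-y_3y_4),\ 2(y_1y_3+y_2y_4)\big).
\]
For $f$ of class $C^2$ one has \cite[Lemma 3.1]{KS}
\begin{equation}\label{eq:KS}
|\cK(y)|=|y|^2,\qquad\Delta_y(f\circ\cK)=4|y|^2(\Delta f)\circ\cK.
\end{equation}
We use two published results.
\begin{enumerate}
\item[(M)] Smooth solutions of a system $\Delta v=F(y,v)$, with $F$ real analytic, are real analytic \cite{Morrey}.
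\item[(K)] If $f$ is defined near $0\in\R^3$ and $f\circ\cK$ is real analytic near $0\in\R^4$, then $f=f^{(1)}+|x|f^{(2)}$ near $0$, with $f^{(1)},f^{(2)}$ real analytic \cite[Proposition 4.1]{KS}.
\end{enumerate}

When working at a given centre, we take it as the origin and put $r=|x|$. We denote by $\Pi_\ell$ the projection onto angular momentum $\ell$, which is orthogonal both in $L^2$ and in $H^1$, and we write
\[
f_{\ell m}(r)=\int_{S^2}f(r\omega)\overline{Y_{\ell m}(\omega)}\,d\omega .
\]
The letter $X$ stands for any of the four linear vector fields
\[
D=x\cdot\nabla,\qquad J_\alpha=(e_\alpha\times x)\cdot\nabla,\quad\alpha=1,2,3,
\]
and also for its matrix. Thus $X^qf(x)=\partial_z^qf(e^{zX}x)|_{z=0}$, and $\|e^{zX}\|\le e^{|z|}$ for $z\in\C$.

On the range of $\Pi_\ell$, the $J_\alpha$ are bounded and skew-adjoint, and $-\sum_\alpha J_\alpha^2=\ell(\ell+1)$. Hence a unit vector $f$ in this range has $\langle f,-J_\alpha^2f\rangle\ge\ell^2/3$ for some $\alpha$. Jensen's inequality now gives
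\begin{equation}\label{eq:Jensen}
\sum_\alpha\|J_\alpha^qf\|^2\ge(\ell^2/3)^q\|f\|^2\qquad\text{if }f=\Pi_\ell f,
\end{equation}
in the norm of $L^2$ as well as in that of $H^1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two steps follow \cite{MC}.

\emph{Step 1: The local system.}
The real and imaginary parts of the $u_i$ solve a system of the same form with real coefficients, so we may assume that everything is real. Put $u=(u_i)$ and $U_{ab}=(u_au_b)*|\cdot|^{-1}$. Then
\begin{equation}\label{eq:local}
(-\Delta+V+\kappa_i^2)u_i+\sum_{j,a,b}B_{ijab}U_{ab}u_j=0,\qquad-\Delta U_{ab}=4\pi u_au_b.
\end{equation}
By Hardy's inequality, $U$ is bounded and $u\in H^2$. Consequently $u$ and $U$ are continuous and tend to zero at infinity, and $U$ belongs to $\dot H^1=\{W\in L^6\mid\nabla W\in L^2\}$. By elliptic regularity and (M), $u$ and $U$ are real analytic away from the nuclei.

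\emph{Step 2: The nuclei.}
Take $R_k$ as the origin. By \eqref{eq:KS}, the functions $\tilde u=u\circ\cK$ and $\tilde U=U\circ\cK$ satisfy
\begin{align*}
\Delta\tilde u_i&=4|y|^2\Big((V\circ\cK+\kappa_i^2)\tilde u_i+\sum_{j,a,b}B_{ijab}\tilde U_{ab}\tilde u_j\Big),\\
\Delta\tilde U_{ab}&=-16\pi|y|^2\tilde u_a\tilde u_b
\end{align*}
in a punctured ball around $0\in\R^4$. The coefficient $|y|^2V\circ\cK$ extends analytically to $y=0$. The unknowns and the right sides are bounded, and a cutoff at $|y|\sim\delta$ has a Laplacian with $L^1$-norm $O(\delta^2)$. So the equations hold in the sense of distributions in the whole ball. Elliptic regularity and (M) show that $\tilde u$ is real analytic there.

By (K), there is $\varepsilon\in(0,1)$ such that the closed balls of radius $4\varepsilon$ around the nuclei are disjoint, and in each of them
\begin{equation}\label{eq:structure}
u=u^{(1)}+|x|u^{(2)},
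\end{equation}
with $u^{(1)},u^{(2)}$ holomorphic in a neighbourhood of $\{x\in\C^3\mid|x|\le4\varepsilon\}$.

This has two consequences. First, the homogeneous Taylor terms of $u^{(1)}$ and $u^{(2)}$ of degree $q$ are bounded by $C(r/4\varepsilon)^q$, and those with $q<\ell$ do not contribute to $u_{\ell m}$. Therefore
\begin{equation}\label{eq:zero}
|u_{\ell m}(r)|\le C(r/\varepsilon)^\ell\qquad\text{for }r\le\varepsilon,
\end{equation}
with $C$ independent of $\ell$ and $m$. Second, for real $z$ the length $|e^{zX}x|$ equals $e^z|x|$ or $|x|$. So by \eqref{eq:structure}, $z\mapsto u(e^{zX}\,\cdot\,)$ extends holomorphically to $|z|\le1/2$, with values in $H^1(B(0,2\varepsilon))$. Cauchy's estimates give
\begin{equation}\label{eq:analytic}
\|X^qu\|_{H^1(\Omega)}\le C^{q+1}q!\qquad\text{for all }q\ge0,
\end{equation}
for $\Omega=B(0,2\varepsilon)$.

\emph{Step 3: The rest of space.}
The same argument, with a smaller disc of $z$, gives \eqref{eq:analytic} for every bounded open $\Omega$ whose closure contains no nucleus. For the centre $R_1$, Proposition~\ref{prop:infinity} below gives \eqref{eq:analytic} outside a large ball. Hence \eqref{eq:analytic} holds for the fields $X$ centred at $R_k$ and $\Omega=\Omega_k$, where
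\[
\Omega_1=\R^3\setminus\bigcup_{k\ge2}\overline{B(R_k,\varepsilon)},\qquad\Omega_k=B(R_k,2\varepsilon)\quad(k\ge2).
\]

\emph{Step 4: Distributing $u$ among the centres.}
Let $n\ge1$ be an integer. For $k\ge2$ choose $\chi_k\in C_0^\infty(\Omega_k)$ with $0\le\chi_k\le1$, equal to $1$ near $\overline{B(R_k,\varepsilon)}$, and such that
\[
|\partial^\beta\chi_k|\le(Cn)^{|\beta|}\qquad\text{for }|\beta|\le2n+1.
\]
These are Ehrenpreis cutoffs; see \cite[Theorem 1.4.2]{Hormander}. Put $\chi_1=1-\sum_{k\ge2}\chi_k$. In this step, constants do not depend on $n$.

Fix $i$ and $k$, take $R_k$ as the origin, and let $f=\chi_ku_i$. We check the hypotheses of Proposition~\ref{prop:one} below. The commutator $[\partial^\beta,X]$ is a signed sum of at most $|\beta|$ derivatives of order $|\beta|$, and $\nabla\chi_k$ is supported in a fixed bounded set. Induction on $j$ therefore gives
\[
|X^j\chi_k|+|\nabla X^j\chi_k|\le(C'n)^{j+1}\qquad\text{for }j\le2n.
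\]
Leibniz' rule, \eqref{eq:analytic} and $j!\le(2n)^j$ show that $\|X^qf\|_{H^1}\le(C''n)^{q+1}$ for $q\le2n$. This implies \eqref{eq:hyp1}, with $A$ independent of $n$.

Next we check \eqref{eq:hyp2}, with $\nu$ and $\rho_0$ from Proposition~\ref{prop:infinity}. We enlarge $\rho_0$ so that $B(R_1,\rho_0)$ contains $\Omega_2,\dots,\Omega_K$ and $\rho_0\ge2$. For $r\le\varepsilon$ we have $f=u_i$, and we use \eqref{eq:zero} together with $\ell+\frac12-\nu(\ell+1)\ge\frac14$. For $\varepsilon\le r\le\rho_0$ we use that $u$ is bounded. For $r\ge\rho_0$, either $f=0$, or $k=1$ and $f=u_i$, and then \eqref{eq:infinity} applies. Each of the three regions contributes at most $C^{\ell+1}$.

Proposition~\ref{prop:one} now yields $\dist_{H^1}(\chi_ku_i,\cG_L(R_k))\le23e^{-n}$ for $L\ge A'n$. Summing over $k$ and taking $n=\lfloor L/A'\rfloor$ proves the theorem for $L\ge A'$. The remaining values of $L$ are absorbed in $C$.
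\end{proof}

\begin{prop}\label{prop:infinity}
Let $(u,U)$ be as in Step 1, and take $R_1$ as the origin. There are $\rho_0,C>0$ and $\nu\in(0,\frac14]$ such that \eqref{eq:analytic} holds for $\Omega=\{|x|>\rho_0\}$, and
\begin{equation}\label{eq:infinity}
\int_{\rho_0}^\infty|u_{\ell m}(r)|\,r^{3/2+\nu(\ell+1)}\,\frac{dr}r\le C\qquad\text{for all }\ell,m.
\end{equation}
\end{prop}

\begin{prop}\label{prop:one}
Given $A\ge1$ and $\nu\in(0,\frac14]$, there is $A'>0$ with the following property. Let $n\ge1$, and suppose that $X^qf\in H^1(\R^3)$ for $0\le q\le2n$ and that
\begin{gather}
\|X^{2n}f\|_{H^1}\le(An)^{2n}\qquad\text{for }X=D,J_1,J_2,J_3,\label{eq:hyp1}\\
\int_0^\infty|f_{\ell m}(r)|\big(r^{1/2-\nu(\ell+1)}+r^{3/2+\nu(\ell+1)}\big)\frac{dr}r\le A^{\ell+1}\qquad\text{for all }\ell,m.\label{eq:hyp2}
\end{gather}
Then $\dist_{H^1}(f,\cG_L(0))\le23e^{-n}$ for all $L\ge A'n$.
\end{prop}

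\section{The orbitals at infinity}

We deform the local system \eqref{eq:local} by a family of diffeomorphisms and apply the implicit function theorem. This is the parameter trick of \cite{Angenent}, combined with exterior distortions as in \cite{Hunziker}. The distortion we need rotates the sphere of radius $r$ through an angle proportional to $\log r$.

\begin{proof}[Proof of Proposition~\ref{prop:infinity}]
\emph{Step 1: Decay.}
Let $\kappa=\min_i\kappa_i$. Since $V$ and $U$ tend to zero, $\Delta|u|^2\ge2u\cdot\Delta u\ge\kappa^2|u|^2$ outside a ball. Also $\Delta e^{-\kappa r}\le\kappa^2e^{-\kappa r}$. The maximum principle gives
\begin{equation}\label{eq:decay}
|u(x)|^2\le Ce^{-\kappa|x|}.
\end{equation}

\emph{Step 2: The deformation.}
Let $\rho\ge1+2\max_k|R_k|$; it will be fixed below. Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ that vanishes on $[0,2\rho]$ and equals $1$ on $[3\rho,\infty)$. Put
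\[
\theta(r)=\vartheta(r)\quad\text{if }X=D,\qquad\theta(r)=\vartheta(r)\log r\quad\text{if }X=J_\alpha,
\]
and define $T_zx=e^{z\theta(r)X}x$. Its Jacobian matrix is
\[
T_z'(x)=e^{z\theta(r)X}\Big(1+z\theta'(r)\frac{(Xx)x^T}{r}\Big),
\]
and $r\theta'(r)$ is bounded. For small real $z$, the $T_z$ are therefore uniformly bi-Lipschitz diffeomorphisms of $\R^3$, equal to the identity for $r\le2\rho$. Let
\[
\mathfrak j_z=\det T_z',\qquad\mathfrak a_z=\mathfrak j_z\,\big((T_z')^TT_z'\big)^{-1}.
\]
For $X=J_\alpha$ the factor $e^{z\theta X}$ is orthogonal with determinant one, so it drops out of both expressions. For $X=D$ the function $\theta$ is bounded. In both cases $\mathfrak j_z$ and $\mathfrak a_z$ extend holomorphically to a disc around $z=0$, with values in $L^\infty$.

Let now $z\in\C$, $|z|\le1/10$ and $r\ge\rho$. With the bilinear dot product,
\[
|T_zx\cdot T_zx-r^2|\le(e^{1/5}-1)r^2\le r^2/4,\qquad|T_zx|\le2r^{11/10}.
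\]
If $\rho$ is large, then $(T_zx-R_k)\cdot(T_zx-R_k)$ lies within $r^2/2$ of $r^2$ for every $k$. Hence $V_z=V\circ T_z$ extends holomorphically in $z$, with values in $L^\infty(\{r\ge\rho\})$.

\emph{Step 3: The exterior system.}
Let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=0$ for $r\le\rho$ and $\eta=1$ for $r\ge2\rho$. Put $w=\eta u$, and let $\mathbf 1$ be the indicator function of $\{r\ge\rho\}$. By \eqref{eq:local},
\begin{align*}
(-\Delta+\kappa_i^2+\mathbf 1V)w_i+\mathbf 1\sum_{j,a,b}B_{ijab}U_{ab}w_j&=F_i,\\
-\Delta U_{ab}-4\pi w_aw_b&=F_{ab},
\end{align*}
where $F_i=-2\nabla\eta\cdot\nabla u_i-(\Delta\eta)u_i$ and $F_{ab}=4\pi(1-\eta^2)u_au_b$. These sources are supported in $\{r\le2\rho\}$, and we regard them as fixed.

Let $\mathfrak B=H^1(\R^3;\C^d)\times\dot H^1(\R^3;\C^{d\times d})$. For small $z\in\C$ and $(v,W)\in\mathfrak B$, define $\mathcal F(z,v,W)\in\mathfrak B^*$ to have the components
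\begin{gather*}
-\operatorname{div}(\mathfrak a_z\nabla v_i)+\mathfrak j_z\Big((\kappa_i^2+\mathbf 1V_z)v_i+\mathbf 1\sum_{j,a,b}B_{ijab}W_{ab}v_j\Big)-F_i,\\
-\operatorname{div}(\mathfrak a_z\nabla W_{ab})-4\pi\mathfrak j_zv_av_b-F_{ab}.
\end{gather*}
The inequality $\int|Wvv'|\le\|W\|_6\|v\|_3\|v'\|_2$ and Sobolev's inequality show that $\mathcal F$ is well defined and holomorphic. A change of variables in the weak formulation gives
\[
\mathcal F(z,w\circ T_z,U\circ T_z)=0\qquad\text{for small real }z.
\]
The curve $(w\circ T_z,U\circ T_z)$ tends to $(w,U)$ in $\mathfrak B$ as $z\to0$, because the composition operators are uniformly bounded and $C_0^\infty$ is dense.

The derivative of $\mathcal F$ with respect to $(v,W)$ at $(0,w,U)$ is the isomorphism $(-\Delta+\kappa_i^2)_i\oplus(-\Delta):\mathfrak B\to\mathfrak B^*$, plus an operator of norm at most
\[
C\Big(\sup_{r\ge\rho}\big(|V|+|U|\big)+\|u\|_{L^3(r\ge\rho)}\Big),
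\]
with $C$ independent of $\rho$. We fix $\rho$ so large that this derivative is invertible. The holomorphic implicit function theorem, with its local uniqueness statement, shows that $z\mapsto w\circ T_z$ extends holomorphically to a disc around $0$, with values in $H^1$. Since $w$ is smooth, the $q$-th derivative at $z=0$ is $\theta^qX^qw$. With $\rho_0=3\rho$ and $\Omega=\{r>\rho_0\}$ we obtain
\begin{equation}\label{eq:spiral}
\|\theta^qX^qu\|_{H^1(\Omega)}\le C_0^{q+1}q!\qquad\text{for all }q\ge0.
\end{equation}

\emph{Step 4: Conclusion.}
On $\Omega$ we have $\theta\ge1$ and $|\nabla\theta^{-q}|\le q$, so \eqref{eq:analytic} follows from \eqref{eq:spiral}. Moreover, \eqref{eq:spiral} for $X=J_\alpha$ and \eqref{eq:Jensen} give
\[
\Big\|\Big(\frac{\ell\log r}{\sqrt3}\Big)^q\Pi_\ell u\Big\|_{L^2(\Omega)}\le\sqrt3\,C_0^{q+1}q!.
\]
Divide by $(2C_0)^qq!$ and sum over $q$. With $\mu=(2\sqrt3C_0)^{-1}$, this yields $\|r^{\mu\ell}\Pi_\ell u\|_{L^2(\Omega)}\le2\sqrt3C_0$. Let $\nu=\min(\mu/2,1/4)$. By the Cauchy--Schwarz inequality and \eqref{eq:decay},
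\[
\|r^{\nu(\ell+2)}\Pi_\ell u\|_{L^2(\Omega)}^2\le\|r^{2\nu\ell}\Pi_\ell u\|_{L^2(\Omega)}\|r^{4\nu}u\|_{L^2(\Omega)}\le C.
\]
Since $\int_{\rho_0}^\infty r^{-2\nu-1}dr<\infty$, the Cauchy--Schwarz inequality in $r$ now gives \eqref{eq:infinity}.
\end{proof}

\section{Approximation at one centre}

In the variable $t=\log r$, the Gaussians of a given angular momentum are translates of a single function, up to constant factors. As in \cite{Kutzelnigg,BCS}, we write the target as an integral over these translates and then discretize. A general $f$ has no such representation, so we first smooth it in $t$. For this we use a high-order Gaussian kernel of the type studied in \cite{MS}.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Here $C$ denotes constants depending only on $A$ and $\nu$.

\emph{Step 1: Angular truncation.}
Let $\Pi=\sum_{\ell\le3An}\Pi_\ell$. By \eqref{eq:Jensen} and \eqref{eq:hyp1},
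\[
\|f-\Pi f\|_{H^1}^2\le\Big(\frac3{(3An)^2}\Big)^{2n}\sum_\alpha\|J_\alpha^{2n}f\|_{H^1}^2\le3\cdot3^{-2n}.
\]

\emph{Step 2: Radial smoothing.}
The dilation $f\mapsto f(e^\tau\,\cdot\,)$ has norm at most $e^{3|\tau|/2}$ on $H^1$. Hence
\[
e^{sD^2}f=\int_\R(4\pi s)^{-1/2}e^{-\tau^2/4s}f(e^\tau\,\cdot\,)\,d\tau
\]
defines an operator of norm at most $2e^{9s/4}\le20$ for $0<s\le1$. Let
\[
S_sf=e^{sD^2}\sum_{j<n}\frac{(-sD^2)^j}{j!}f,\quad\text{so that}\quad\frac{d}{ds}S_sf=\frac{(-s)^{n-1}}{(n-1)!}\,e^{sD^2}D^{2n}f.
\]
From now on $s=(e^2A^2n)^{-1}$. Integrating, and using $n!\ge(n/e)^n$, we find
\[
\|f-S_sf\|_{H^1}\le20\,\frac{s^n}{n!}\,(An)^{2n}\le20e^{-n}.
\]
Together with Step 1, this gives
\begin{equation}\label{eq:22}
\|f-\Pi S_sf\|_{H^1}\le22e^{-n}.
\end{equation}

\emph{Step 3: Deconvolution.}
Fix $\ell\le3An$ and $m$, and put $p=\ell+1\le4An$ and $g(t)=f_{\ell m}(e^t)$. We write $\hat v(\zeta)=\int_\R e^{\zeta t}v(t)\,dt$, where $\zeta=\sigma+i\xi$. Then $(S_sf)_{\ell m}(e^t)=(h*g)(t)$, where $h$ is a polynomial times a Gaussian and
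\[
\hat h(\zeta)=e^{s\zeta^2}\sum_{j<n}\frac{(-s\zeta^2)^j}{j!}.
\]
Since $\sum_{j<n}y^j/j!\le2^ne^{y/2}$ for $y\ge0$,
\begin{equation}\label{eq:hhat}
|\hat h(\zeta)|\le2^ne^{3s\sigma^2/2-s\xi^2/2}.
\end{equation}
Let $G(t)=\exp(\ell t-pe^{2t})$. For $\sigma>-\ell$,
\[
\hat G(\zeta)=\tfrac12p^{-z}\Gamma(z),\qquad z=\tfrac12(\zeta+\ell).
\]
Hankel's formula gives $p^z/\Gamma(z)=\frac p{2\pi i}\int e^{pv}v^{-z}dv$, where the contour consists of the unit circle and the two sides of $(-\infty,-1]$. We have $v^2\le e^{1+v/2}$ for $v\ge1$. So for $|\operatorname{Re}z|\le2p$,
\begin{equation}\label{eq:Hankel}
\Big|\frac{p^z}{\Gamma(z)}\Big|\le\Big(pe^p+\frac p\pi\int_1^\infty e^{-pv}v^{2p}dv\Big)e^{\pi|\operatorname{Im}z|}\le e^{2p+\pi|\operatorname{Im}z|}.
\end{equation}
For $|\sigma|\le3p$, define
\[
\Theta(t)=\frac1{2\pi}\int_\R e^{-\zeta t}\,\hat h(\zeta)\,\frac{2p^z}{\Gamma(z)}\,d\xi.
\]
The integrand is entire in $\zeta$. By \eqref{eq:hhat} and \eqref{eq:Hankel}, the integral converges and does not depend on $\sigma$. Since $p$, $sp^2$ and $1/s$ are all at most $Cn$, the choices $\sigma=\pm3p$ give
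\[
|\Theta(t)|\le e^{Cn-3p|t|}.
\]
By Fourier inversion, $\hat\Theta\hat G=\hat h$ on the line $\sigma=1$, that is, $G*\Theta=h$.

Put $b=\Theta*g$, $\sigma_-=\frac12-\nu p$ and $\sigma_+=\frac32+\nu p$. Then $|\sigma_\pm|\le2p$, so \eqref{eq:hyp2} and the bound on $\Theta$ give $\int e^{\sigma_\pm\tau}|b(\tau)|\,d\tau\le e^{Cn}$. With $\varpi(\tau)=e^{\tau/2}+e^{3\tau/2}$, it follows that
\begin{equation}\label{eq:b}
\int_\R|b(\tau)|\,\varpi(\tau)\,e^{\nu p|\tau|}\,d\tau\le e^{Cn}.
\end{equation}
The functions $G$, $\Theta$ and $g$ all lie in the convolution algebra $L^1(e^tdt)$, so $h*g=G*b$. The $(\ell,m)$-component of $S_sf$ is therefore
\begin{equation}\label{eq:rep}
\int_\R b(\tau)\gamma_\tau\,d\tau,\qquad\gamma_\tau(x)=(e^{-\tau}r)^\ell\,Y_{\ell m}(x/r)\exp(-pe^{-2\tau}r^2).
\end{equation}

The map $\tau\mapsto\gamma_\tau\in H^1$ is holomorphic for $|\operatorname{Im}\tau|<\pi/4$. If $|\zeta|\le\frac12$, then $\operatorname{Re}e^{-2\zeta}\ge e^{-1}\cos1$. Since $r^{2\ell}e^{-\delta pr^2}\le C_\delta^p$ for any $\delta>0$, we get $\|\gamma_\zeta\|_{H^1}\le e^{Cp}$. By scaling,
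\begin{equation}\label{eq:gamma}
\|\gamma_{\tau+\zeta}\|_{H^1}\le e^{Cp}\varpi(\tau)\qquad\text{for }\tau\in\R,\ |\zeta|\le\tfrac12.
\end{equation}
In particular, the integral in \eqref{eq:rep} converges in $H^1$.

\emph{Step 4: Discretization.}
Assume $L\ge32An$, so that $y=L/p\ge8$. The points
\[
\tau_j=-\tfrac12\log y-\frac j{2L},\qquad j\in\mathbb Z,
\]
satisfy $pe^{-2\tau_j}=Le^{j/L}$. Let $|\tau|\le y/4$. The interval $[\tau,\tau+\frac18]$ contains at least $\lfloor L/4\rfloor$ of these points. For each of them,
\[
|j|\le L\big(\tfrac y2+\tfrac14+\log y\big)\le Ly=L^2/p,
\]
so $\gamma_{\tau_j}\in\cG_L(0)$. Interpolate $\zeta\mapsto\gamma_\zeta$ at these points by a polynomial with coefficients in $\cG_L(0)$. By Hermite's formula, the error at $\tau$ is
\[
\frac1{2\pi i}\oint_{|\zeta-\tau|=1/2}\ \prod_j\frac{\tau-\tau_j}{\zeta-\tau_j}\ \frac{\gamma_\zeta}{\zeta-\tau}\,d\zeta.
\]
Each factor in the product has modulus at most $1/3$. By \eqref{eq:gamma},
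\[
\dist_{H^1}(\gamma_\tau,\cG_L(0))\le e^{Cp}\,\varpi(\tau)\,3^{-\lfloor L/4\rfloor}.
\]
For $|\tau|>y/4$ we use instead \eqref{eq:gamma} with $\zeta=0$, and $e^{\nu p|\tau|}\ge e^{\nu L/4}$.

The distance to $\cG_L(0)$ is a continuous seminorm. Thus \eqref{eq:b} and \eqref{eq:rep}, summed over the at most $(4An)^2$ pairs $(\ell,m)$, give
\[
\dist_{H^1}(\Pi S_sf,\cG_L(0))\le e^{Cn}\big(3^{-\lfloor L/4\rfloor}+e^{-\nu L/4}\big).
\]
This is at most $e^{-n}$ if $L\ge A'n$ with $A'$ large. Adding \eqref{eq:22} completes the proof.
\end{proof}

\section{Proof of the corollary}

Part (b) uses the inequality of \L ojasiewicz \cite{Loj}: if $\mathfrak e$ is real analytic near $0\in\R^k$ and $\mathfrak e(0)=0$, then $\dist(y,\mathfrak e^{-1}(0))^\beta\le C|\mathfrak e(y)|$ near $0$, for some $\beta\ge2$. The reduction to finite dimensions is that of \cite{Simon}. A related inequality was applied to Hartree--Fock algorithms in \cite{Levitt}.

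\begin{proof}[Proof of Corollary~\ref{cor:energy}]
(a) Let $\Psi\in\bigwedge^N\cV$ be a minimizer for $E_M$, with $\cV$ as in Proposition~\ref{prop:EL}. Let $P$ be the $H^1$-orthogonal projection onto $\cG_L\otimes\C^2$. By Theorem~\ref{thm:main}, $\|Pv-v\|_{H^1}\le Ce^{-cL}\|v\|$ for $v\in\cV$. Hence $P^{\otimes N}\Psi\in\bigwedge^N(P\cV)$ is within $Ce^{-cL}$ of $\Psi$ in $H^1$. After normalization it is a trial state for $E_M(\cG_L)$, and (a) follows from the continuity of $\fq$.

(b) For $\Phi=(\varphi_i)\in H^1(\R^3;\C^2)^N$, let
\begin{align*}
\cE(\Phi)={}&\sum_i\int\big(|\nabla\varphi_i|^2+V|\varphi_i|^2\big)\\
&+\sum_{i<j}\iint\frac{|\varphi_i(x)\otimes\varphi_j(y)-\varphi_j(x)\otimes\varphi_i(y)|^2}{2|x-y|}\,dx\,dy.
\end{align*}
This is invariant under unitary mixing of the $\varphi_i$. On the real analytic manifold $\cM$ of $L^2$-orthonormal families it equals $\fq(\varphi_1\wedge\dots\wedge\varphi_N)$. Let $\cM_0\subset\cM$ be the set of minimizers.

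We first recall why minimizing sequences are precompact in $H^1$ (cf.\ \cite{Lions}). Such a sequence is bounded, so a subsequence converges weakly and almost everywhere to some $\Phi$. The term containing $V$ is weakly continuous, and by Fatou's lemma $\cE(\Phi)\le E_N$. After a unitary mixing, the $\varphi_i$ are orthogonal, with $t_i=\|\varphi_i\|^2\in[0,1]$. Then $\cE(\Phi)$ is the average of the energies of the normalized determinants $\bigwedge_{i\in I}\varphi_i/\sqrt{t_i}$, with weights $\prod_{i\in I}t_i\prod_{i\notin I}(1-t_i)$. By repeated use of Lemma~\ref{lem:binding}, these energies exceed $E_N$ when $|I|<N$. Hence all $t_i=1$ and $\Phi\in\cM_0$. The kinetic energies must then converge, so the convergence is strong. In particular $\cM_0$ is compact, and by (a) the discrete minimizers approach $\cM_0$.

It remains to show that near each point of $\cM_0$ there are $C$ and $\beta$ with
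\begin{equation}\label{eq:Loj}
\dist_{H^1}(\Phi',\cM_0)^\beta\le C\big(\cE(\Phi')-E_N\big),\qquad\Phi'\in\cM.
\end{equation}
Indeed, a finite covering of $\cM_0$ and (a) then prove (b).

Let $\Phi\in\cM_0$. After a unitary mixing, $\Phi$ solves the Hartree--Fock equations with orbital energies $-\kappa_i^2<0$ (\cite{LS}, or Proposition~\ref{prop:EL} with $M=N$). So it is an unconstrained critical point of $\cE+\sum_i\kappa_i^2\|\varphi_i\|^2$. The Hessian of $\cE|_{\cM}$ at $\Phi$ is the restriction to the tangent space of the Hessian of this functional, which has the form
\[
2\sum_i\big(\|\nabla v_i\|^2+\kappa_i^2\|v_i\|^2\big)+Q(v).
\]
The form $Q$ is compact on $H^1$. Its terms either are multiplications by $V$ or by bounded potentials vanishing at infinity, or are Coulomb energies of products of components of $\Phi$ and $v$; and multiplication by a component of $\Phi$ is compact from $H^1$ to $L^{6/5}$.

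The Hessian of $\cE|_{\cM}$ is non-negative. It therefore has a finite-dimensional kernel and is coercive on the orthogonal complement. Choose analytic coordinates $(y,z)$ on $\cM$, centred at $\Phi$, corresponding to this splitting. By the implicit function theorem, $\partial_z\cE(y,z)=0$ has an analytic solution $z(y)$ with $z(0)=0$. Taylor's formula gives, near $(0,0)$,
\[
\cE(y,z)-E_N\ge\mathfrak e(y)+c\|z-z(y)\|^2,\qquad\mathfrak e(y):=\cE(y,z(y))-E_N\ge0.
\]
Each zero $y'$ of $\mathfrak e$ gives a point $(y',z(y'))\in\cM_0$. Hence \eqref{eq:Loj} follows from the \L ojasiewicz inequality for $\mathfrak e$.
\end{proof}

\section{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The upper bound follows from Corollary~\ref{cor:energy}. For the lower bound, spin plays no role. Let $\psi$ be the normalized ground state of $-\Delta+V$, and put $d_L=\dist_{L^2}(\psi,\mathcal A_L)$. Since $E_1$ is a simple isolated eigenvalue, $E_1(\mathcal A_L)-E_1\ge c\,d_L^2$. We assume that $d_L^{1/L}\to0$ and derive a contradiction.

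\emph{Step 1: Separation of variables.}
Let $R=|R_1-R_2|$ and $r_k=|x-R_k|$. It is classical \cite{Jaffe} that
\[
\psi=\Xi(r_2+r_1)\,\Upsilon(r_2-r_1),
\]
with $\Upsilon$ even, where for some constant $\Lambda$
\begin{equation}\label{eq:ODE}
\mathcal L\,\Xi=-Z_1\xi\,\Xi,\qquad\mathcal L\Upsilon=0,\qquad\mathcal L=\frac d{d\xi}(\xi^2-R^2)\frac d{d\xi}+\frac{E_1}4\xi^2-\Lambda.
\end{equation}
The only finite singular points are $\pm R$. They are regular, with exponents $0,0$. As $\psi$ is bounded, $\Upsilon$ is entire and $\Xi$ is holomorphic in $|\xi-R|<2R$. So $F(r_1,r_2)=\Xi(r_2+r_1)\Upsilon(r_2-r_1)$ is holomorphic for $|r_1|<R/2$ and $|r_2-R|<R/2$.

\emph{Step 2: Splitting $\psi$.}
Axially symmetric functions are functions of $s_k=r_k^2$, with volume element $\frac\pi{2R}ds_1ds_2$. The rectangle
\[
I_1\times I_2=\big[(R/8)^2,(R/4)^2\big]\times\big[(15R/16)^2,(17R/16)^2\big]
\]
lies in the range of $(s_1,s_2)$. Let $c_{ab}$ be the coefficients of $\psi$ in the orthonormal Legendre basis $P_a(s_1)Q_b(s_2)$ of this rectangle.

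Averaging over rotations about the axis, we may take $f_1$ and $f_2$ axially symmetric in the definition of $d_L$. The cosine of the polar angle at $R_1$ is $(s_1+R^2-s_2)/(2Rr_1)$. So for fixed $s_1$, $f_1$ is a polynomial in $s_2$ of degree at most $L$. The same holds for $f_2$ with the variables exchanged. Therefore $|c_{ab}|\le Cd_L$ when $\min(a,b)>L$. By our assumption,
\[
|c_{ab}|\le C_\mu\,\mu^{-2\min(a,b)}\qquad\text{for every }\mu>1.
\]
Since $\psi$ is analytic near the rectangle, also $|c_{ab}|\le C\mu_0^{-2\max(a,b)}$ for some $\mu_0>1$. Taking the geometric mean,
\[
|c_{ab}|\le C_\mu'\,\mu^{-\min(a,b)}\mu_0^{-\max(a,b)}.
\]
Inside the Bernstein ellipse of parameter $\varrho$ one has $|P_a|,|Q_a|\le C(a+1)\varrho^a$. Split the Legendre series into the parts $a\le b$ and $a>b$. This gives $\psi=\psi_1+\psi_2$, with $\psi_1$ holomorphic on $\C\times I_2'$ and $\psi_2$ holomorphic on $I_1'\times\C$. Here $I_k'$ is a complex neighbourhood of $I_k$.

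\emph{Step 3: Continuation to the nucleus.}
For $|r_1|<R/2$ and $s_2$ in a small disc around $R^2$, write
\[
F(r_1,\sqrt{s_2})-\psi_1(r_1^2,s_2)=\sum_{j\ge0}g_j(r_1)(s_2-R^2)^j.
\]
The $g_j$ are holomorphic, and $|g_j|\le C^{j+1}$ for $|r_1|\le R/3$. For $r_1$ in a small closed disc around $3R/16$, the left side equals $\psi_2(r_1^2,s_2)$, which is entire in $s_2$. Hence $|g_j|^{1/j}\to0$ uniformly on that disc. By the two-constants theorem, the same holds uniformly near $r_1=0$, and so $|g_j'(0)|^{1/j}\to0$.

Since $\psi_1(r_1^2,s_2)$ is even in $r_1$, we conclude that
\[
W(\xi):=\partial_{r_1}F(0,\xi)=\Xi'(\xi)\Upsilon(\xi)-\Xi(\xi)\Upsilon'(\xi)=\sum_jg_j'(0)(\xi^2-R^2)^j
\]
extends to an even entire function. By \eqref{eq:ODE},
\[
\big((\xi^2-R^2)W\big)'=-Z_1\xi\,\Xi\Upsilon.
\]
Thus $\Xi\Upsilon$ extends to an even entire function, and $\Xi$ to an even meromorphic function. In the equation $\mathcal L\,\Xi=-Z_1\xi\,\Xi$, the left side is then even and the right side odd. This forces $\Xi=0$, a contradiction.
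\end{proof}

\appendix
\section{The equations for a minimizer}\label{sec:app}

The facts below are essentially known \cite{LS,Friesecke,Lewin}. We include proofs because the sign of the multipliers is needed, also when a minimizer has rank less than $M$. Throughout, $Z>N-1$. The state with no electrons has energy zero.

\begin{lemma}\label{lem:binding}
Let $0\le N'<N$, let $\mathcal W\subset H^1(\R^3;\C^2)$ be finite-dimensional, and let $\chi\in\bigwedge^{N'}\mathcal W$ be normalized. There is a normalized $f\in H^1(\R^3;\C^2)$, $L^2$-orthogonal to $\mathcal W$, such that $\fq(f\wedge\chi)<\fq(\chi)$.
\end{lemma}

\begin{proof}
Fix a space of radial functions in $C_0^\infty(\{1<|x|<2\};\C^2)$ of dimension $\dim\mathcal W+1$, and dilate it by a large factor $\lambda$. The dilated space contains a normalized $f\perp\mathcal W$, and $\|\nabla f\|^2\le C\lambda^{-2}$. The exchange term between $f$ and $\chi$ is non-positive. By Newton's theorem,
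\[
\fq(f\wedge\chi)-\fq(\chi)\le\|\nabla f\|^2-(Z-N')\int\frac{|f|^2}{|x|}\le\frac C{\lambda^2}-\frac{Z-N'}{2\lambda},
\]
which is negative for large $\lambda$.
\end{proof}

\begin{prop}\label{prop:EL}
Let $\Psi$ be a minimizer for $E_M$, and let $\cV$ be the smallest space with $\Psi\in\bigwedge^N\cV$. Then $\cV$ has a basis whose spin components solve a system \eqref{eq:sys} with all $\kappa_i>0$.
\end{prop}

\begin{proof}
Let $a(v)$ be the annihilation operator. The map $v\mapsto a(v)\Psi$ is injective on $\cV$. Choose an orthonormal basis $\chi_i=a(v_i)\Psi$, $v_i\in\cV$, of its range, in which $\fq$ is diagonal, and put $E^{(i)}=\fq(\chi_i)$. Then $\Psi=\sum_iu_i\otimes\chi_i$ for a basis $(u_i)$ of $\cV$. Since $a(v_i)\chi_i=0$, the state $\chi_i$ is built from at most $M-1$ orbitals. Lemma~\ref{lem:binding} therefore gives
\[
\kappa_i^2:=E^{(i)}-E_M>0.
\]

For $f\in H^1(\R^3;\C^2)$ and $t\in\C$,
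\[
\Psi+t\,f\wedge\chi_i=\big(1+t|f\rangle\langle v_i|\big)^{\otimes N}\Psi
\]
is built from at most $M$ orbitals. By minimality, $(H-E_M)\Psi$ vanishes on $f\wedge\chi_i$ in the sense of forms. Since $\Psi$ is antisymmetric, it also vanishes on $f\otimes\chi_i$. This means that
\[
(-\Delta+V+\kappa_i^2)u_i+\sum_jW_{ij}u_j=0,\qquad W_{ij}(x)=\Big\langle\chi_i,\sum_{l=2}^N\frac1{|x-x_l|}\,\chi_j\Big\rangle.
\]
As $\chi_i,\chi_j\in\bigwedge^{N-1}\cV$, each $W_{ij}$ is a linear combination of the Coulomb potentials of the products $u_{a,\sigma}\overline{u_{b,\sigma}}$, where $\sigma$ is the spin index. The equations thus have the form \eqref{eq:sys}.
\end{proof}

\end{document}
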